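\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\rat}{\mathbb{Q}}
\newcommand{\tate}{\mathbb{L}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Chowk}{\operatorname{K}_0(\mathit{CM}_k)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Motivic zeta functions and Schur--Weyl duality]{A note on zeta
functions of abelian varieties and Schur--Weyl duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Heinloth's functional equation for the zeta function
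of an abelian variety with values in the Grothendieck ring of Chow motives.
The equation comes from an isomorphism of linear algebra which can be written
in terms of permutations of tensor factors, and therefore persists for motives.
The same method shows that functional equations pass to products.
\end{abstract}
\maketitle

\section{Introduction}
Fix a field $k$. The symmetric powers of a smooth projective curve over $k$
are the coefficients of a power series, introduced by Kapranov in
\cite{Kapranov}, which shares the rationality and the functional equation of
the Hasse--Weil zeta function. For surfaces, Larsen and Lunts in
\cite{LarsenLunts} find that rationality can fail if the coefficients are
taken in the Grothendieck ring of varieties.

A better behaved ring of coefficients is $\Chowk$, the Grothendieck ring of
Chow motives over $k$ with rational coefficients. We write $\tate$ for the
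Lefschetz motive and for its class, which is a unit. For a motive $M$, let
$\Sym^m M$ and $\Alt^m M$ be the images of the symmetrizing and the
antisymmetrizing projector on $M^{\otimes m}$, and put
$$P^M(T)=\sum_{m\ge0}[\Sym^m M]T^m,\qquad Q^M(T)=\sum_{m\ge0}[\Alt^m M]T^m.$$
The \emph{zeta function} of a smooth projective variety $X$ with motive $h(X)$
is $Z_X(T)=P^{h(X)}(T)$. Andr\'e shows in Chapter 13 of \cite{Andre} that it
is rational when $h(X)$ is finite dimensional in the sense of Kimura
\cite{Kimura} and O'Sullivan, and he asks about functional equations.

Heinloth in \cite{Heinloth} answers this question for abelian varieties. She
proves that $\Chowk$ is a special $\lambda$--ring, using Schur functors,
induction from wreath products and the structure of free special
$\lambda$--rings. She then derives sign-twisted versions of the universal
identities and computes with formal roots. Kahn in \cite{Kahn} deduces from
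the theory of Kimura and O'Sullivan a functional equation for every finite
dimensional motive. It contains a determinant, and his evaluation of this
determinant for abelian varieties (Proposition 3 and Corollary 1 of
\cite{Kahn}) goes back to the identities between Schur functors in
\cite{Heinloth}.

\medskip

In this note, we give a proof which needs no $\lambda$--rings, no irreducible
representations of symmetric groups and no theory of finite dimensional
motives. Like the earlier proofs, it starts from the description of the motive
of an abelian variety $A$ as the symmetric algebra on $h^1(A)$. Let $h^+(A)$
and $h^-(A)$ be the even and the odd part of this algebra.

\begin{prop}[Proposition \ref{abelian}]
Suppose that $A$ has dimension $g\ge1$, and put $e=2^{2g-1}$. Then
$P=P^{h^-(A)}$ and $Q=Q^{h^+(A)}$ lie in $1+T\Chowk[T]$, we have
$Z_A(T)=P(T)/Q(-T)$, and
$$P\Bigl(\frac1{\tate^gT}\Bigr)=T^{-e}\tate^{-\frac{ge}2}P(T),\qquad
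Q\Bigl(\frac1{\tate^gT}\Bigr)=T^{-e}\tate^{-\frac{ge}2}Q(T).$$
Consequently $Z_A(\frac1{\tate^gT})=Z_A(T)$.
\end{prop}

The idea is to replace $h^1(A)$ by a vector space $V$ of dimension $2g$. There
the functional equation is an elementary isomorphism of representations of
$\GL(V)$ (Section \ref{spaces}). By Schur--Weyl duality (Section
\ref{duality}), this isomorphism and its inverse are linear combinations of
permutations, and the only relation needed to check that they are inverse to
each other is $\Alt^{2g+1}V=0$. Up to signs, $h^1(A)$ satisfies the same
relation, so the same formulas define isomorphisms of motives. This step is
Lemma \ref{transfer}. In Proposition \ref{products} we use it again to recover
Heinloth's result on products.

The principle behind Lemma \ref{transfer} is known. O'Sullivan in
\cite{OSullivan} studies finite dimensional objects by means of
representations of general linear groups. Ancona in \cite{Ancona},
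Th\'eor\`eme 6.1, lifts isomorphisms of representations of the Lefschetz group
of $A$ to Chow motives. Baez and Trimble in \cite{BaezTrimble} show that the
polynomial representations of $\GL_d$ form the free tensor category on an
object killed by $\Alt^{d+1}$. We prove directly the simple form that we need.
What appears to be new is the observation that it reduces the functional
equation, determinant included, to a few lines of linear algebra.

\section{Schur--Weyl duality}
\label{duality}
We recall the two fundamental theorems of invariant theory for the general
linear group, see \cite{Weyl}. Their proofs are short, so we include them. The
basis used for the second one can be found in Baik and Rains,
\cite{BaikRains}, Theorem 8.2.

\begin{lem}\label{schurweyl}
Let $V$ be a $\rat$--vector space of dimension $d$. The permutation action
$$\rat[S_n]\longrightarrow\End_{\GL(V)}(V^{\otimes n})$$
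is surjective. Its kernel is the two-sided ideal $J_n$ generated by
$\sum_{\pi\in S_{d+1}}\sgn(\pi)\pi$, where $J_n=0$ for $n\le d$.
\end{lem}

\begin{proof}
By Zariski density and polarization, the operators $\gamma^{\otimes n}$ with
$\gamma\in\GL(V)$ span the symmetric tensors in $\End(V)^{\otimes n}$, that
is, the commutant of $S_n$. Since $\rat[S_n]$ is semisimple, the double
commutant theorem gives surjectivity.

The ideal $J_n$ acts as zero because $\Alt^{d+1}V=0$. Order the permutations
lexicographically by the sequence $\sigma(1),\dots,\sigma(n)$, and call
$\sigma$ \emph{good} if this sequence has no decreasing subsequence of length
$d+1$. If $\sigma$ decreases on a set $I$ of $d+1$ positions, the element
$\sum_{\pi\in S_I}\sgn(\pi)\sigma\pi$ of $J_n$ expresses $\sigma$ modulo $J_n$
through smaller permutations. So the good permutations span $\rat[S_n]/J_n$,
and it suffices to show that a nonzero linear combination $x$ of them acts
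nontrivially.

Let $\sigma$ be the largest permutation occurring in $x$, and let $c(i)\le d$
be the maximal length of a decreasing subsequence of $\sigma$ starting at
position $i$. Then $\sigma$ increases on each fiber of $c$. Choose a basis
$v_1,\dots,v_d$ of $V$ and put $w=v_{c(1)}\otimes\dots\otimes v_{c(n)}$. If
$\tau w=\sigma w$, then $\tau=\sigma\pi$ for some $\pi$ preserving each fiber
of $c$, and so $\tau\ge\sigma$. Hence the coefficient of the basis tensor
$\sigma w$ in $xw$ is the coefficient of $\sigma$ in $x$, which is not zero.
\end{proof}

\section{Vector spaces}
\label{spaces}
The model for the functional equation is the following. Let $V$ be a
$\rat$--vector space of dimension $2g\ge2$, let $e=2^{2g-1}$, and put
$$D=\Alt^{2g}V,\qquad
W^+=\bigoplus_{\substack{0\le n\le2g\\n\text{ even}}}\Alt^nV,\qquad
W^-=\bigoplus_{\substack{0\le n\le2g\\n\text{ odd}}}\Alt^nV.$$

\begin{lem}\label{model}
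Let $W$ be $W^+$ or $W^-$. Then $\Alt^mW=0$ for $m>e$, and for $0\le m\le e$
there is an isomorphism of representations of $\GL(V)$
$$\Alt^{e-m}(W)\otimes D^{\otimes m}\cong\Alt^m(W)\otimes D^{\otimes e/2}.$$
\end{lem}

\begin{proof}
The first claim holds since $\dim W=e$. The wedge product pairs $\Alt^nV$
perfectly with $\Alt^{2g-n}V$, so $W\cong W^\vee\otimes D$. Taking
determinants, we get $\det(\gamma|W)^2=\det(\gamma)^e$ for $\gamma\in\GL(V)$.
Now $\det(\gamma|W)$ and $\det(\gamma)^{e/2}$ are polynomials in the entries
of $\gamma$ with the same square, and both take the value $1$ at the identity.
So they are equal, which means that $\Alt^eW\cong D^{\otimes e/2}$. Since
$\Alt^{e-m}W\cong\Alt^m(W^\vee)\otimes\Alt^eW$, we conclude that
\[\Alt^{e-m}(W)\otimes D^{\otimes m}
\cong\Alt^m(W^\vee\otimes D)\otimes\Alt^eW
\cong\Alt^m(W)\otimes D^{\otimes e/2}.\qedhere\]
\end{proof}

Duals occur in the proof, but not in the statement. This is what allows us to
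carry the statement over to motives.

\section{From vector spaces to Chow motives}

\subsection{Tensor expressions}
By a \emph{tensor category} we mean a $\rat$--linear, additive, pseudo-abelian
symmetric monoidal category with bilinear tensor product. A \emph{tensor
expression} $E(M,N)$ is a formula built from $0$, $\eins$ and two variables
$M$, $N$ by finitely many operations $\oplus$, $\otimes$, $\Sym^i$ and
$\Alt^i$. It can be evaluated in any tensor category.

Multiplying out, we can write $E(M,N)$ as the image of a projector $p$ on a
finite direct sum of monomials $M^{\otimes m}\otimes N^{\otimes n}$. Here $p$
is a matrix which depends only on $E$. Its entries between monomials with the
same exponents $(m,n)$ lie in $\rat[S_m\times S_n]$, and its other entries are
zero. Indeed, such presentations are stable under $\oplus$ and $\otimes$, and
for $\Sym^i$ or $\Alt^i$ one composes $p^{\otimes i}$ with the symmetrizing or
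antisymmetrizing projector. We call the largest exponent $m$ or $n$ which
occurs the \emph{degree} of $E$.

\begin{lem}\label{transfer}
Let $V$ and $V'$ be $\rat$--vector spaces of dimension $d\ge1$. Let $E$ and
$E'$ be tensor expressions such that $E(V,V')\cong E'(V,V')$ as
representations of $G=\GL(V)\times\GL(V')$. Then $E(M,N)\cong E'(M,N)$ for
objects $M$, $N$ of a tensor category in each of the following cases:
\begin{itemize}
\item[(a)] $\Alt^{d+1}M=\Alt^{d+1}N=0$;
\item[(b)] $E$ and $E'$ have degree at most $d$.
\end{itemize}
\end{lem}

\begin{proof}
Let $(m,n)$ be a pair of exponents occurring in $E$ or $E'$. In both cases,
$J_m$ acts as zero on $M^{\otimes m}$ and $J_n$ acts as zero on
$N^{\otimes n}$. By Lemma \ref{schurweyl}, the algebra
$$\End_G(V^{\otimes m}\otimes V'^{\otimes n})
=\End_{\GL(V)}(V^{\otimes m})\otimes\End_{\GL(V')}(V'^{\otimes n})$$
therefore acts on $M^{\otimes m}\otimes N^{\otimes n}$, with $S_m\times S_n$
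acting in the usual way.

Let $p$ and $p'$ be the projectors of $E$ and $E'$. The given isomorphism and
its inverse, extended by zero, are $G$--maps $u$ and $v$ between the two sums
of monomials in $V$, $V'$, and they satisfy
$$vu=p,\qquad uv=p'.$$
The action of the center of $G$ shows that the entries of $u$ and $v$ between
monomials with different exponents vanish. Letting the remaining entries act
as above, we obtain maps $u$ and $v$ between the two sums of monomials in $M$,
$N$ which satisfy the same equations. Then $p'up$ and $pvp'$ are mutually
inverse isomorphisms between the images of $p$ and $p'$.
\end{proof}

\subsection{The Grothendieck ring of Chow motives}
Taking $d$ large in case (b), we recover some familiar identities in any
tensor category. We have
$\Alt^m(M\oplus N)\cong\bigoplus_i\Alt^iM\otimes\Alt^{m-i}N$, and likewise for
$\Sym^m$. For $m\ge1$ we also have
$$\bigoplus_{i\text{ even}}\Alt^iM\otimes\Sym^{m-i}M
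\cong\bigoplus_{i\text{ odd}}\Alt^iM\otimes\Sym^{m-i}M,$$
since the Koszul complex of $V$ in degree $m$ is a split exact complex of
representations. For Chow motives, this says that
\begin{equation}\label{sums}
P^{M\oplus N}=P^MP^N,\qquad Q^{M\oplus N}=Q^MQ^N,\qquad P^M(T)Q^M(-T)=1.
\end{equation}
In particular $P^M$ depends only on the class of $M$, and
\begin{equation}\label{quotient}
Z_X(T)=\frac{P^{X^-}(T)}{Q^{X^+}(-T)}\qquad
\text{whenever }[h(X)]=[X^+]+[X^-].
\end{equation}

\subsection{Signs}
A \emph{graded motive} is a Chow motive with a decomposition into an even and
an odd part. Graded motives form a tensor category under the usual sign rule:
morphisms preserve the parity, and the symmetry on a product of two odd
motives is multiplied by $-1$. To avoid confusion, we write $\Lambda^m$ for
the operation $\Alt^m$ of this category. If $M$ is even, then $\Lambda^mM$ is
the ordinary motive $\Alt^mM$ and is even. If $M$ is odd, the action of $S_m$
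on $M^{\otimes m}$ is twisted by the sign, so $\Lambda^mM$ is the ordinary
motive $\Sym^mM$ and has the parity of $m$.

\section{Abelian varieties}
Let $A$ be an abelian variety of dimension $g\ge1$ over $k$. By the work of
Deninger and Murre in \cite{DeningerMurre} and of K\"unnemann in
\cite{Kuennemann}, which builds on results of Shermenev and Beauville, there
is a Chow motive $h^1(A)$ such that
\begin{equation}\label{decomposition}
\begin{gathered}
h(A)\cong\bigoplus_{0\le n\le2g}\Sym^nh^1(A),\\
\Sym^{2g}h^1(A)\cong\tate^g,\qquad\Sym^{2g+1}h^1(A)=0.
\end{gathered}
\end{equation}
This is all that we use about $A$. As before, $h^+(A)$ and $h^-(A)$ denote the
sums of the terms with $n$ even and with $n$ odd.

\begin{prop}\label{abelian}
Put $e=2^{2g-1}$. Then $P=P^{h^-(A)}$ and $Q=Q^{h^+(A)}$ lie in
$1+T\Chowk[T]$, we have $Z_A(T)=P(T)/Q(-T)$, and
$$P\Bigl(\frac1{\tate^gT}\Bigr)=T^{-e}\tate^{-\frac{ge}2}P(T),\qquad
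Q\Bigl(\frac1{\tate^gT}\Bigr)=T^{-e}\tate^{-\frac{ge}2}Q(T)$$
in $\Chowk[T,T^{-1}]$. Consequently the rational function $Z_A$ satisfies
$Z_A(\frac1{\tate^gT})=Z_A(T)$.
\end{prop}

\begin{proof}
Let $H$ be $h^1(A)$, regarded as an odd graded motive. By
\eqref{decomposition} we have $\Lambda^{2g+1}H=0$, and substituting $H$ for
$V$ turns the tensor expressions $D$, $W^+$ and $W^-$ into the even motive
$\tate^g$, the even motive $h^+(A)$ and the odd motive $h^-(A)$. Apply Lemma
\ref{transfer}(a), with $d=2g$, $M=H$ and $N=0$, to the assertions of Lemma
\ref{model}. We find that $\Alt^mh^+(A)$ and $\Sym^mh^-(A)$ vanish for $m>e$,
and that for $0\le m\le e$
\begin{equation}\label{isomorphisms}
\begin{aligned}
\Alt^{e-m}(h^+(A))\otimes\tate^{gm}&\cong\Alt^m(h^+(A))\otimes\tate^{ge/2},\\
\Sym^{e-m}(h^-(A))\otimes\tate^{gm}&\cong\Sym^m(h^-(A))\otimes\tate^{ge/2}.
\end{aligned}
\end{equation}
So $P$ and $Q$ are polynomials, and the coefficients $c_m$ of either of them
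satisfy $c_m\tate^{-gm}=\tate^{-ge/2}c_{e-m}$. Multiplying by $T^{-m}$ and
summing over $m$ gives the two functional equations.

Finally, $Z_A(T)=P(T)/Q(-T)$ by \eqref{quotient}. As $e$ is even, the
substitution $T\mapsto\frac1{\tate^gT}$ multiplies numerator and denominator
by the same unit $T^{-e}\tate^{-ge/2}$.
\end{proof}

\begin{rem}
By \eqref{isomorphisms}, the functional equations hold as isomorphisms of
motives, before passing to the Grothendieck ring. The proof applies without
change to the relative motive of an abelian scheme over a smooth
quasi-projective base, where \eqref{decomposition} holds by the same
references.
\end{rem}

\begin{rem}
The case $m=0$ of \eqref{isomorphisms} computes the determinant in Kahn's
formula. Poincar\'e duality gives only its square, and for other varieties a
nontrivial Artin motive of order two does occur, see \cite{Kahn}, Remark 5 c).
We avoid this difficulty because the square root in Lemma \ref{model} is taken
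in a polynomial ring, before any motive appears.
\end{rem}

\section{Products}
We now turn to Proposition 6.1 of \cite{Heinloth}. Its hypotheses concern only
classes in $\Chowk$, so we use case (b) of Lemma \ref{transfer}.

Call $R\in1+T\Chowk[T]$ \emph{reciprocal of degree $e$ and weight $a$} if $ae$
is even and $R(\frac1{\tate^aT})=T^{-e}\tate^{-ae/2}R(T)$. Then $R$ has degree
$e$ and leading coefficient $\tate^{ae/2}$. A product of reciprocal
polynomials of weight $a$ is reciprocal of weight $a$, and the degrees add.

\begin{prop}\label{products}
Let $X$ be a smooth projective variety with $[h(X)]=[X^+]+[X^-]$, where
$Q^{X^+}$ and $P^{X^-}$ are reciprocal polynomials of weight $\dim X$ and of
degrees $e_X$ and $f_X$. Let $Y$ be a second variety with these properties.
Then $X\times Y$ has them as well, with
\begin{align*}
(X\times Y)^+&=(X^+\otimes Y^+)\oplus(X^-\otimes Y^-),&
e_{X\times Y}&=e_Xe_Y+f_Xf_Y,\\
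(X\times Y)^-&=(X^+\otimes Y^-)\oplus(X^-\otimes Y^+),&
f_{X\times Y}&=e_Xf_Y+f_Xe_Y.
\end{align*}
\end{prop}

The four tensor products can be treated at once. For a graded motive $M$, put
$R^M(T)=\sum_{m\ge0}[\Lambda^mM]T^m$, the classes being those of the
underlying motives. This series is $Q^M$ if $M$ is even and $P^M$ if $M$ is
odd.

\begin{lem}\label{tensor}
If $R^M$ and $R^N$ are reciprocal of degrees $e$, $f$ and weights $a$, $b$,
then $R^{M\otimes N}$ is reciprocal of degree $ef$ and weight $a+b$.
\end{lem}

\begin{proof}[Proof of Lemma]
As in \cite{Heinloth}, we compute with roots and treat the two factors one
after the other. The monic polynomials $T^eR^M(-1/T)$ and $T^fR^N(-1/T)$ split
over some commutative ring containing $\Chowk$. There we can write
$R^M=\prod_{i=1}^e(1+\alpha_iT)$ and $R^N=\prod_{j=1}^f(1+\beta_jT)$. We claim
that
\begin{equation}\label{roots}
R^{M\otimes N}(T)=\prod_{i,j}(1+\alpha_i\beta_jT).
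\end{equation}
Fix $m\ge1$, and let $V$ and $V'$ have dimension $d\ge\max(m,e,f)$. On a pair
of diagonal matrices with entries $\xi_i$ and $\eta_j$, the character of
$\Alt^m(V\otimes V')$ is the coefficient of $T^m$ in
$\prod_{i,j}(1+\xi_i\eta_jT)$. This coefficient is an integral linear
combination of products of elementary symmetric polynomials in $\xi$ and in
$\eta$, each product having bidegree $(m,m)$. The elementary symmetric
polynomials are the characters of the $\Alt^iV$ and $\Alt^jV'$. Move the terms
with negative coefficients to the other side. Since rational representations
of $\GL(V)\times\GL(V')$ are determined by their characters, we obtain an
isomorphism between tensor expressions of degree $m$. By Lemma
\ref{transfer}(b), it also holds for $M$ and $N$. Thus
$[\Lambda^m(M\otimes N)]$ is obtained by substituting $[\Lambda^iM]$ and
$[\Lambda^jN]$ for the elementary symmetric polynomials, that is, by setting
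$\xi=(\alpha_1,\dots,\alpha_e,0,\dots,0)$ and
$\eta=(\beta_1,\dots,\beta_f,0,\dots,0)$. This proves \eqref{roots}.

Since $\prod\alpha_i=\tate^{ae/2}$ and $\prod\beta_j=\tate^{bf/2}$, we may put
$\alpha_i'=\tate^a/\alpha_i$ and $\beta_j'=\tate^b/\beta_j$, and we have
$$\prod_i\Bigl(1+\frac{\alpha_i}{\tate^aT}\Bigr)
=T^{-e}\tate^{-ae/2}\prod_i(1+\alpha_i'T).$$
So, given the leading coefficient, the reciprocity of $R^M$ is equivalent to
$\prod_i(1+\alpha_iT)=\prod_i(1+\alpha_i'T)$. Using this with $\beta_jT$ in
place of $T$, and then its analogue for $R^N$ with $\alpha_i'T$ in place of
$T$, we get
$$\prod_{i,j}(1+\alpha_i\beta_jT)=\prod_{i,j}(1+\alpha_i'\beta_jT)
=\prod_{i,j}(1+\alpha_i'\beta_j'T).$$
As $\prod_{i,j}\alpha_i\beta_j=\tate^{(a+b)ef/2}$, the same criterion shows
that $R^{M\otimes N}$ is reciprocal of degree $ef$ and weight $a+b$.
\end{proof}

To deduce Proposition \ref{products}, regard $X^+$ and $Y^+$ as even and $X^-$
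and $Y^-$ as odd. Then $(X\times Y)^+$ is even, $(X\times Y)^-$ is odd, and
their classes add up to $[h(X\times Y)]$. By \eqref{sums} and Lemma
\ref{tensor}, each of $Q^{(X\times Y)^+}$ and $P^{(X\times Y)^-}$ is a product
of two reciprocal polynomials of weight $\dim X+\dim Y$, whose degrees add up
to the stated value.\qed

\end{document}
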